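\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\rs{\widehat{\mathbb{C}}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\ob{\overline{\omega}}

\begin{document}

\title{Boundary Values of a Thurston Pullback Map\\ by Lifting Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lodge determined the dynamics of the Thurston pullback map of $f(z)=\frac{3z^2}{2z^3+1}$ on the Weil-Petersson boundary. We give an elementary proof of his theorem. By the pigeonhole principle, every arc between postcritical points lifts to another such arc. Pullback therefore cannot increase intersection numbers, and the theorem follows by descent on a height.
\end{abstract}

\tableofcontents

\section{Introduction}

Since Thurston's characterization of rational maps \cite{DH}, preimages of simple closed curves have been a basic tool in the study of postcritically finite maps. Their behavior under iteration is still hard to predict, and explicit answers are known mostly for special families.

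\subsection{Curves and the Pullback Map}

A postcritically finite rational map $f$ induces a self-map $\sigma_f$ of Teichm\"uller space, called the Thurston pullback map. When there are four postcritical points, the Weil-Petersson boundary of this space is the set of isotopy classes of essential curves, and these are indexed by $\Qbar=\mathbb{Q}\cup\{\frac10\}$. Selinger \cite{Sel} extended $\sigma_f$ to the boundary, where it acts by taking preimages of curves.

\subsection{Lodge's Example}

From now on $f(z)=\frac{3z^2}{2z^3+1}$. The pullback map of this function was studied by Buff, Epstein, Koch and Pilgrim \cite{BEKP}, and its boundary dynamics were found by Lodge \cite{Lod}.

\bigskip
\noindent\textbf{Theorem} (Lodge). The map $\sigma_f$ sends $\Qbar$ into itself, fixes $-\frac11$, and exchanges $\frac01$ with $\frac10$. The orbit of a reduced fraction $\frac pq$ reaches the fixed point when $p$ and $q$ are both odd, and reaches the two-cycle in every other case.
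\bigskip

Our proof rests on one count. An arc between two postcritical points has three lifts. Two of them contain the critical point over its first endpoint, and two contain the critical point over its second, so some lift contains both. It follows that $\sigma_f$ does not increase the determinant $|ps-qr|$ of two fractions $\frac pq$ and $\frac rs$. Once four values of $\sigma_f$ are known, this forces $\max(|p|,|q|,|p+q|)$ to drop at every step until it equals $1$.

\subsection{Outline}

Section \ref{sec:background} fixes notation and discusses earlier proofs. Section \ref{sec:slopes} recalls two standard facts about slopes. Section \ref{sec:lifting} proves the determinant inequality and finds the four values, and Section \ref{sec:dynamics} carries out the descent.

\section{The Pullback on Curves}
\label{sec:background}

\subsection{Notation and Definitions}

Let $\omega=e^{2\pi i/3}$ and $P=\{0,1,\omega,\ob\}$. We have
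\begin{equation}\label{eqn:basic}
f'(z)=\frac{6z(1-z^3)}{(2z^3+1)^2},\qquad f(\omega z)=\ob f(z).
\end{equation}
Thus the four critical points of the cubic map $f$ are the points of $P$, and each has local degree two. Moreover $f$ permutes $P$: it fixes $0$ and $1$ and exchanges $\omega$ with $\ob$.

A \textit{curve} is a simple closed curve in $\rs\setminus P$. It is \textit{essential} if it has two points of $P$ on each side. Disjoint essential curves are isotopic, and isotopies of curves lift under $f$. Hence the essential components of $f^{-1}(\gamma)$, if there are any, lie in a single isotopy class, which depends only on the class of $\gamma$.

Selinger's theorem \cite[Prop.~6.1]{Sel} says that the extended pullback map sends the boundary point $[\gamma]$ to this class when it exists, and into the interior of Teichm\"uller space when it does not. As in \cite{Lod}, this turns the theorem into a statement about curves. We make no other use of Teichm\"uller theory.

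\subsection{Review of Known Results}

Lodge's proof \cite{Lod} starts from the moduli space correspondence of \cite{BEKP}. He computes its virtual endomorphism by Reidemeister-Schreier rewriting, encodes curves as parabolic elements of a free group, and shows case by case that conjugating words eventually get shorter.

Three later theorems give a finite attractor for classes of maps that cover this example. Bartholdi, Dudko and Pilgrim \cite{BDP} treat all non-Latt\`es rational maps with four postcritical points, by an argument that does not identify the attractor. Geyer and Hlushchanka \cite[Thm~D]{GH} treat certain critically fixed anti-rational maps by means of their Tischler graphs. Their result applies to $z\mapsto\overline{f(z)}$, which has the same second iterate as $f$.

The shortest earlier route known to us is that of Bonk, Hlushchanka and Lodge \cite[Thms~1, 2]{BHL}. They show that $\sigma_f$ carries each triangle of an ideal tessellation of Teichm\"uller space into another. This step uses the moduli space correspondence and a theorem of Eremenko and Gabrielov, which for our $f$ could be replaced by the formulas of \cite{BEKP}. Convergence of interior orbits to the fixed point, together with continuity at the boundary, then confines the attractor to finitely many vertices. Invariance of the boundary, the cycles and the parity rule have to be checked separately. The proof below obtains all of these statements in the dynamical plane. It needs no correspondence on moduli space, convergence theorem, Tischler graph or group computation.

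Several of its ideas have precedents. Counting intersections between lifted arcs and lifted curves goes back at least to Pilgrim and Tan Lei \cite{PT}. Preimages of arcs are used to study slope functions in \cite{CFPP,Par}, and trees and graphs are lifted iteratively in \cite{BLMW,HP}. Measuring a curve by its intersections with invariant arcs, in order to find an attractor, is the method of Hlushchanka \cite{Hlu} and of Bonk, Hlushchanka and Iseli \cite{BHI}. Our simplification comes from noticing that for this map \emph{every} arc lifts to an arc. Strict decrease can then be read off from one arc that is not invariant, with no need to examine the shape of the preimage curve.

\section{Slopes of Curves and Arcs in $\rs\setminus P$}
\label{sec:slopes}

The polygon with successive vertices $0,\omega,1,\ob$ cuts $\rs$ into two quadrilaterals. The bounded one has the diagonal $I=[0,1]$, and the other has the diagonal $J=(\mathbb{R}\cup\{\infty\})\setminus(0,1)$.

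The quotient of $\mathbb{R}^2$ by the maps $v\mapsto\pm v+2\lambda$, $\lambda\in\mathbb{Z}^2$, is also a sphere made of two quadrilaterals, namely $[0,1]\times[-1,0]$ and $[0,1]\times[0,1]$. Identify it with $\rs$, matching quadrilaterals, so that $(0,0),(1,0),(1,1),(0,1)$ go to $0,\omega,1,\ob$, and the diagonals from $(0,0)$ to $(1,-1)$ and to $(1,1)$ go to $I$ and $J$ respectively.

A line of slope $x\in\Qbar$ that misses $\mathbb{Z}^2$ projects to an essential curve. This gives the usual bijection between $\Qbar$ and isotopy classes of essential curves \cite[\S2.2.5]{FM}, and $x$ is called the \textit{slope} of any curve in the class. Fractions are always reduced.

An \textit{arc} is an embedded closed interval in $\rs$ that meets $P$ exactly in its two endpoints. Its complement is a disk containing two points of $P$, so up to isotopy there is exactly one essential curve disjoint from it. The \textit{slope} of the arc is the slope of that curve. In particular,
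\[
[0,\omega],\quad [0,\ob],\quad I,\quad J\qquad\text{have slopes}\qquad \tfrac01,\quad \tfrac10,\quad -\tfrac11,\quad \tfrac11 .
\]
The sign is chosen to match the boundary coordinate of \cite{Lod}, which is the negative of what is called slope there. Exchanging the roles of $\omega$ and $\ob$ would replace $\frac pq$ by $\frac qp$ and leave the theorem unchanged.

Put $\iota(\frac pq,\frac rs)=|ps-qr|$. We use two standard facts, neither of which involves $f$.
\begin{itemize}
\item[(S1)] The least possible number of points common to a curve of slope $x$ and an arc of slope $y$ is $\iota(x,y)$.
\item[(S2)] An arc of slope $\frac pq$ has endpoints $\{0,1\}$ or $\{\omega,\ob\}$ if and only if $p$ and $q$ are both odd.
\end{itemize}
Fact (S1) is the determinant formula for intersection numbers on the double cover $\mathbb{R}^2/2\mathbb{Z}^2$. Indeed, the curve lifts homeomorphically to a closed curve of slope $x$ on this torus, the full preimage of the arc is a closed curve of slope $y$, and straight representatives attain the minimum. For (S2), note that a straight curve of slope $\frac pq$ misses the image of the segment from $(0,0)$ to $(q,p)$. So the point of $P$ on the same side as $0$ is the image of $(q,p)$, and this is $1$ exactly when $p$ and $q$ are odd.

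\section{Lifting Arcs under $f$}
\label{sec:lifting}

\subsection{Invariance of the Boundary}

\begin{lemma}\label{lem:lift}
For every arc $a$ there is an arc $\tilde a$ that $f$ maps homeomorphically onto $a$.
\end{lemma}

\begin{proof}
Write the endpoints of $a$ as $f(u)$ and $f(v)$ with $u,v\in P$. The interior of $a$ contains no critical value, so $a$ has exactly three lifts, each mapped homeomorphically onto $a$. Since $f$ has local degree two at $u$, two of the three have $u$ as an endpoint. Likewise two have $v$ as an endpoint. Hence some lift joins $u$ to $v$. Its interior misses $P$ because $f(P)=P$.
\end{proof}

We call any such $\tilde a$ a \textit{lifted arc} of $a$.

\begin{lemma}\label{lem:inequality}
The map $\sigma_f$ sends $\Qbar$ into $\Qbar$, and if an arc has slope $x$, then its lifted arcs have slope $\sigma_f(x)$. Furthermore,
\begin{equation}\label{eqn:inequality}
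\iota(\sigma_f(x),\sigma_f(y))\leq\iota(x,y)\qquad\text{for all }x,y\in\Qbar.
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be an arc of slope $x$, let $\gamma$ be an essential curve disjoint from $a$, and let $b$ be an arc on the other side of $\gamma$. Lifted arcs $\tilde a$ and $\tilde b$ miss $f^{-1}(\gamma)$. Every path between them meets $f^{-1}(\gamma)$, since its image joins $a$ to $b$. So one of the finitely many disjoint curves making up $f^{-1}(\gamma)$ separates $\tilde a$ from $\tilde b$. This curve is essential and disjoint from $\tilde a$, which proves the first two claims.

By (S1), choose a curve $\gamma$ of slope $x$ and an arc $c$ of slope $y$ with exactly $\iota(x,y)$ common points. A lifted arc $\tilde c$ maps bijectively onto $c$, so it meets $f^{-1}(\gamma)$ in exactly $\iota(x,y)$ points. Now $\tilde c$ has slope $\sigma_f(y)$, and $f^{-1}(\gamma)$ contains a curve of slope $\sigma_f(x)$. Applying (S1) again gives (\ref{eqn:inequality}).
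\end{proof}

\subsection{Four Boundary Values}

The rotation $R(z)=\omega z$ preserves $P$, so it acts on slopes. The action preserves $\iota$ by (S1). Since $R$ permutes the segments $I$, $[0,\omega]$, $[0,\ob]$, it sends $-\frac11\mapsto\frac01\mapsto\frac10\mapsto-\frac11$. By (\ref{eqn:basic}) we have $f^{-1}(R\gamma)=R^{-1}f^{-1}(\gamma)$ for every curve $\gamma$, and hence
\begin{equation}\label{eqn:symmetry}
\sigma_f\circ R=R^{-1}\circ\sigma_f .
\end{equation}

\begin{lemma}\label{lem:values}
We have $\sigma_f(-\frac11)=\sigma_f(\frac11)=-\frac11$, $\ \sigma_f(\frac01)=\frac10$ and $\sigma_f(\frac10)=\frac01$.
\end{lemma}

\begin{proof}
A lifted arc of $I$ or of $J$ runs from $1$ to $0$, and on its interior the function $3/f(z)=2z+z^{-2}$ is finite and real. This function is infinite at $0$ and $\infty$, and at $z=it$ with $t\in\mathbb{R}\setminus\{0\}$ it has imaginary part $2t\neq0$. So the interior of the lifted arc avoids $i\mathbb{R}\cup\{\infty\}$ and stays in the right half-plane. Like $I$, the lifted arc is then disjoint from the essential curve $\{\operatorname{Re}z=-\frac14\}\cup\{\infty\}$, so it has slope $-\frac11$. Lemma \ref{lem:inequality} gives the first two values. The other two follow from $\sigma_f(-\frac11)=-\frac11$ and (\ref{eqn:symmetry}).
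\end{proof}

\section{Dynamics of $\sigma_f:\Qbar\rightarrow\Qbar$}
\label{sec:dynamics}

Let $A=\{\frac01,\frac10,-\frac11\}$, and define the \textit{height} of $x=\frac pq$ by
\[
h(x)=\max_{y\in A}\iota(x,y)=\max(|p|,|q|,|p+q|).
\]
This is a positive integer, equal to $1$ exactly on $A$. We can now prove Lodge's theorem, together with a bound on the number of steps.

\begin{theorem}\label{thm:main}
The orbit of $x=\frac pq\in\Qbar$ under $\sigma_f$ enters $A$ within $h(x)-1$ steps. It ends at the fixed point $-\frac11$ if $p$ and $q$ are both odd, and on the two-cycle $\frac01\leftrightarrow\frac10$ otherwise.
\end{theorem}

\begin{proof}
For the first claim it suffices to show that $h(\sigma_f(x))<h(x)$ when $x\notin A$. In that case $|p|,|q|,|p+q|$ are positive, and the largest is the sum of the other two. Replacing $x$ by $R(x)$ permutes these three numbers cyclically, and by (\ref{eqn:symmetry}) it changes neither $h(x)$ nor $h(\sigma_f(x))$. We may therefore assume that $|p+q|$ is the largest, so that $p$ and $q$ can both be taken positive.

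By Lemma \ref{lem:values}, $A$ is the image under $\sigma_f$ of the set $B=\{\frac01,\frac10,\frac11\}$. Inequality (\ref{eqn:inequality}) now gives
\[
h(\sigma_f(x))=\max_{y\in B}\iota(\sigma_f(x),\sigma_f(y))
\leq\max(p,\,q,\,|p-q|)<p+q=h(x).
\]

For the second claim, recall that $f$ permutes each of the pairs $\{0,1\}$ and $\{\omega,\ob\}$. So an arc has one of these pairs as its endpoints if and only if its lifted arcs do. By (S2) and Lemma \ref{lem:inequality}, $\sigma_f(x)$ has odd numerator and odd denominator if and only if $x$ does. The only such fraction in $A$ is $-\frac11$, and the action of $\sigma_f$ on $A$ is given by Lemma \ref{lem:values}.
\end{proof}

As an illustration, the orbit
\[
\frac{203}{356}\longmapsto-\frac{50}{33}\longmapsto-\frac{13}{6}\longmapsto\frac61\longmapsto-\frac12\longmapsto\frac01
\]
computed in \cite{Lod} has heights $559,\,50,\,13,\,7,\,2,\,1$.

\end{document}
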